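# Correlations in the impenetrable electron gas at all densities and in all space-time directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the particle and hole correlators of one-dimensional electrons with infinite point repulsion, for every positive temperature, every chemical potential and every magnetic field. The formulae include amplitudes and error bounds, and they are uniform in the space-time direction. In particular they cover the interior of the light cone of the degenerate gas, which earlier finite temperature results exclude. Near the time axis the correlators spread diffusively, with a complex diffusion constant. As a consequence the retarded Green function has an inverse square root singularity at the bottom of the band, and the local density of states has a logarithmic one.

## Introduction

The one-dimensional electron gas with contact interaction is a basic model of strongly correlated spin and charge that admits exact calculations. Its spectrum was found by Yang and Gaudin [1] and its thermodynamics by Takahashi [2]. For infinite repulsion Izergin and Pronko [3] expressed the field-field correlators through Fredholm determinants. Our aim is to extract from their representation the behaviour at large separations, with no restriction on the density or on the direction.

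The Hamiltonian is

$$
H=\int dx\,\Big\{\partial_x\psi_\alpha^\dagger\partial_x\psi_\alpha+c:\!(\psi_\alpha^\dagger\psi_\alpha)^2\!:-\,\mu\,\psi_\alpha^\dagger\psi_\alpha+B\,\psi^\dagger\sigma^z\psi\Big\},\qquad c=+\infty . \tag{1}
$$

We fix $T>0$, $\mu$ and $B$, and set

$$
\beta=\frac{\mu}{T}+\ln\Big(2\cosh\frac BT\Big),\quad \gamma=1+e^{2B/T},\quad \vartheta(k)=\frac1{1+e^{k^2/T-\beta}},\quad D=\int\frac{dk}{2\pi}\,\vartheta(k). \tag{2}
$$

Here $D$ is the density. The correlators are the thermal averages

$$
G^+(x,t)=\langle\psi_\uparrow(x,t)\psi_\uparrow^\dagger(0,0)\rangle,\qquad G^-(x,t)=\langle\psi_\uparrow^\dagger(x,t)\psi_\uparrow(0,0)\rangle . \tag{3}
$$

Those for spin down follow by $B\to-B$. By parity and complex conjugation we may take $x\ge0$ and $t>0$. We write $k_0=x/2t$.

The representation of [3] is an integral over a spin parameter $z$ on the unit circle. For the gas phase $\beta<0$, the asymptotics of the integrand on rays of fixed $k_0$ was found by Göhmann, Izergin, Korepin and Pronko [4] and by Göhmann, Its and Korepin [5], who built on work on the Bose gas [6, 7]. They evaluated the integral at low temperature and on the time axis. The closely related anyon correlator was treated in [8]. Göhmann, Kozlowski and Minin [9] derived the asymptotics of the determinant rigorously, including its constant.

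The strongest result so far is due to Liu, Zhang, Wang and Qiao [10]. They prove the asymptotics of $G^+$ on fixed rays, including the transition between a saddle point and a pole of the $z$-integral, under the condition

$$
k_0>0,\qquad k_0^2>2T\beta , \tag{4}
$$

and they leave the remaining region open. Condition (4) provides a gap through which the contour can cross the negative $z$-axis. In a degenerate gas $T\beta\approx k_F^2$, so (4) excludes the whole light cone $x\le2k_Ft$ and a region around it. The zero temperature limit [11] and equal times [12] have been studied separately.

We go beyond these results in three ways.

1. We remove condition (4). A subharmonicity argument controls the integrand on the negative $z$-axis without any knowledge of its asymptotics there.
2. We treat both $G^+$ and $G^-$, uniformly as $x+t\to\infty$ in any manner. This exhibits a further crossover of $G^-$ at distances of order $t^2$.
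3. The uniformity allows us to take Fourier transforms and to find the singularities at the bottom of the band.

The determinant representation is our starting point and is not rederived. We claim no uniformity as $T\to0$. From now on $c$ and $C$ denote positive constants. They may depend on $T,\mu,B$ and on the compact set in which $z$ varies, but not on $x$ or $t$.

## Determinant representation

We use the formulae of [3] in the form given in [4]. Let $\tau(k)=i(k^2t-kx)$ and $s=1-\frac12(z+z^{-1})$, and let

$$
G_0=\int\frac{dk}{2\pi}\,e^{-\tau(k)}=\frac{e^{-i\pi/4}e^{ix^2/4t}}{2\sqrt{\pi t}},\qquad h(k)=-i\,\mathrm{erf}\big(e^{-i\pi/4}\sqrt t\,(k-k_0)\big).
$$

Define

$$
e_-=\sqrt{\frac\vartheta\pi}\,e^{\tau/2},\qquad e_+=\frac12\sqrt{\frac\vartheta\pi}\,e^{-\tau/2}\Big(s\,h+\frac{z-z^{-1}}{2i}\Big), \tag{5}
$$

$$
V(k,k')=\frac{e_+(k)e_-(k')-e_+(k')e_-(k)}{k-k'},\qquad \Delta=\det(I+V). \tag{6}
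$$

With $B_{\pm\pm}=\int dk\,e_\pm(I+V)^{-1}e_\pm$ and $b_{++}=B_{++}-sG_0$ we put

$$
M^+(z)=-\frac{b_{++}\Delta}{s},\qquad M^-(z)=\frac{B_{--}\Delta}{2\gamma}. \tag{7}
$$

Then

$$
G^\pm=e^{\pm it(\mu-B)}\oint_{|z|=1}\frac{dz}{2\pi iz}\,F(z)M^\pm(z),\qquad F(z)=1+\frac z{\gamma-z}+\frac1{\gamma z-1}. \tag{8}
$$

The only pole of $F$ in the unit disc is $z_{\rm p}=1/\gamma$, and there $F(z)/z$ has residue 1.

We shall need a rough bound on $M^\pm$. Let $L=1+x+t$. Since $h$ is bounded and $|h'|\le2\sqrt t$, the functions $e_\pm/\sqrt\vartheta$ are bounded, and their derivatives are $O(L(1+|k|))$. Hence

$$
|V(k,k')|\le C\big(\vartheta(k)\vartheta(k')\big)^{1/4}\min\big(L,|k-k'|^{-1}\big).
$$

By Hadamard's inequality the Fredholm series converge locally uniformly in $z\neq0$. We also have

$$
B_{\pm\pm}\Delta=\det(I+V+e_\pm\otimes e_\pm)-\Delta ,
$$

and $e_+$ vanishes at $z=1$. So $M^\pm$ is holomorphic in $\mathbb C\setminus\{0\}$.

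Both $\int|V(k,k)|$ and $\iint|V|^2$ are $O(L)$. Carleman's inequality $|\det(I+V)|\le\exp\{\int|V(k,k)|+\frac12\iint|V|^2\}$ therefore gives

$$
|M^\pm(z)|\le(1+t^{-1/2})\,e^{CL} \tag{9}
$$

on compact subsets of $\mathbb C\setminus\{0\}$. Near $z=1$ we have used the maximum principle.

## Riemann-Hilbert problem

Let

$$
\varphi_<=1+\vartheta(z-1),\quad \varphi_>=1+\vartheta(z^{-1}-1),\quad a=is(1-\vartheta),\quad b=2i\vartheta,
$$

so that $\varphi_<\varphi_>=1+ab$. We write $\mathsf U(v)=\begin{pmatrix}1&v\\0&1\end{pmatrix}$ and $\mathsf L(v)=\begin{pmatrix}1&0\\v&1\end{pmatrix}$. The function

$$
n_0(k)=\frac s{2\pi}\int\frac{dk'\,e^{-\tau(k')}}{k'-k}
$$

is expressible through the error function. It is bounded in both half planes, uniformly in $x\in\mathbb R$ and $t>0$.

We take the following facts from [4, 6]. The determinant $\Delta$ is non-zero if and only if there is a matrix $\chi(k)$, analytic off the real axis, with $\chi\,\mathsf U(-n_0)\to I$ at infinity and $\chi_+=\chi_-J$. Here

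$$
J=\mathsf L\Big(\frac{be^{\tau}}{\varphi_<}\Big)\varphi_<^{\sigma^z}\,\mathsf U\Big(\frac{ae^{-\tau}}{\varphi_<}\Big)=\mathsf U\Big(\frac{ae^{-\tau}}{\varphi_>}\Big)\varphi_>^{-\sigma^z}\,\mathsf L\Big(\frac{be^{\tau}}{\varphi_>}\Big). \tag{10}
$$

If $\chi=I+\chi_1/k+\chi_2/k^2+\dots$ along the imaginary axis, then

$$
b_{++}=(\chi_1)_{12},\quad B_{--}=-(\chi_1)_{21},\quad \partial_x\ln\Delta=-i(\chi_1)_{11},\quad \partial_t\ln\Delta=i\,\mathrm{tr}\,\sigma^z\chi_2 . \tag{11}
$$

These identities extend from $|z|=1$ by analyticity. Normalizations at infinity are understood in the usual $L^2$ sense.

We divide the quarter plane into the *near zone* $k_0\le\ln(2+t)$ and the *far zone* $k_0\ge\ln(2+t)$. As $x+t\to\infty$ we have $t\to\infty$ in the near zone and $x\to\infty$ in the far zone.

## The far zone

In this section $z$ varies in a compact set that avoids $0$ and $(-\infty,-e^{-\beta}]$. Then $\varphi_<(k)\notin(-\infty,0]$ for real $k$, and we can define

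$$
\begin{gathered}
\ln\alpha(k)=\int\frac{dk'}{2\pi i}\,\frac{\ln\varphi_<(k')}{k'-k},\qquad S_\infty=\int\frac{dk}{2\pi}\ln\varphi_<,\\
Q_\infty=-\frac1{4\pi^2}\iint dk\,dk'\,(\ln\varphi_<)'(k)\,(\ln\varphi_<)'(k')\ln|k-k'| .
\end{gathered}\tag{12}
$$

Choose $Y>0$ such that $z+e^{k^2/T-\beta}$ has no zeros for $|\mathrm{Im}\,k|\le Y$, and set

$$
y_*=\frac{xT}{2(1+T^2t^2)},\qquad y=\min(Y,y_*),\qquad \varepsilon=\exp\Big\{-xy\Big(1-\frac y{2y_*}\Big)\Big\}\le e^{-xy/2}. \tag{13}
$$

In the far zone $t=o(x)$, $k_0\ge c\ln x$ and $xy\ge c\ln^2x$. Thus $\varepsilon$ and $\vartheta(k_0)$ are $O(x^{-\infty})$, that is, smaller than any power of $1/x$.

Let $\rho=is(1-\vartheta)\alpha_+\alpha_-$ and

$$
n(k)=\int\frac{dk'}{2\pi i}\,\frac{\rho(k')e^{-\tau(k')}}{k'-k}.
$$

The $j$-th derivative of $\rho-is$ is $O(|k|^{-j-1})$, so $\rho$ is the Fourier transform of a finite measure. Multiplying $e^{-\tau}$ by $e^{ik\xi}$ only shifts $x$. Hence $n$ is uniformly bounded, like $n_0$. For the same reason, any function $v$ that vanishes at infinity satisfies

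$$
\Big|\int dk\,v\,e^{-\tau}\Big|\le Ct^{-1/2}\big(\|v\|_2+\|v'\|_2\big). \tag{14}
$$

Define $R=\chi\,\alpha^{-\sigma^z}\mathsf U(-n)$, where in the strip $-y<\mathrm{Im}\,k<0$ we first replace $\chi$ by $\chi\,\mathsf L(be^\tau/\varphi_<)$. By the first factorization in (10), $R$ has no jump on the real axis. It tends to $I$ at infinity. On the line $\mathbb R-iy$ it has the jump $\mathsf U(n)\mathsf L(m)\mathsf U(-n)$, where

$$
m(k)=\frac{2i\,e^{\tau(k)}\alpha^{-2}(k)}{z+e^{k^2/T-\beta}},\qquad |m(u-iy)|\le C\varepsilon\,e^{-(u-yTt)^2/T}.
$$

For large $x$ this problem is solved by a Neumann series. The coefficients of $1/k$ and $1/k^2$ in $R$ satisfy

$$
R_1=O(\varepsilon),\qquad R_2=O\big((1+t)\varepsilon\big),\qquad (R_1)_{21}=-\int\frac{dk}{2\pi i}\,m+O(\varepsilon^2).
$$

We insert $\chi=R\,\mathsf U(n)\alpha^{\sigma^z}$ into (11). Since $\varphi_<$ is even, $\ln\alpha$ has no $1/k^2$ term, and we obtain

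$$
\partial_x\ln\Delta=S_\infty+O(\varepsilon),\qquad \partial_t\ln\Delta=O\big((t+t^{-1/2})\varepsilon\big).
$$

Integrate the first relation from $(x,t)$ to $(X,t)$ and the second from $(X,t)$ to $(X,0)$. This path stays in the far zone. By dominated convergence $\Delta(X,0+)$ is the determinant of the Wiener-Hopf operator with symbol $\varphi_<$ on $[0,X]$. The Akhiezer-Kac formula [13] states that it equals $e^{XS_\infty+Q_\infty+o(1)}$. Letting $X\to\infty$ gives (15) below.

Finally, $b_{++}=-\int\frac{dk}{2\pi i}\rho e^{-\tau}+O(\varepsilon)$. Write $\rho(k)=\rho(k_0)+(k-k_0)v(k)$. After an integration by parts the second term contributes $O(t^{-1}|\int v'e^{-\tau}|)$. Since $\|v'\|_2+\|v''\|_2=O(1/k_0)$, this is $O(|G_0|/x)$ by (14). We have shown the following.

**Proposition 1.** *Uniformly in the far zone,*

$$
\Delta=e^{xS_\infty+Q_\infty}\big(1+O(x^{-\infty})\big), \tag{15}
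$$

$$
b_{++}=-G_0\big[s\,\alpha_+(k_0)\alpha_-(k_0)+O(1/x)\big],\qquad B_{--}=2\,\mathcal I(z)+O(\varepsilon^2), \tag{16}
$$

*where*

$$
\mathcal I(z)=\int\frac{dk}{2\pi}\,\frac{e^{\tau(k)}\alpha_-^{-2}(k)}{z+e^{k^2/T-\beta}}=O(\varepsilon). \tag{17}
$$

## The near zone

Now $z$ varies in a compact subset of $\Omega=\mathbb C\setminus(-\infty,0]$. For fixed $k_0$ the result of this section is essentially that of [5, 9, 10]. We need it uniformly up to the border of the far zone, so we give a derivation. It uses the Deift-Zhou method [14], with $k$-dependent parameters in the local solution as in [15]. As in [9, 10], the constant is fixed by moving $k_0$ to infinity.

With principal logarithms, let

$$
\Lambda(k)=\begin{cases}\ln\varphi_<(k),&k<k_0,\\-\ln\varphi_>(k),&k>k_0,\end{cases}\qquad \nu(k)=-\frac{\ln\varphi_<(k)+\ln\varphi_>(k)}{2\pi}.
$$

For real $k$ the arguments of $\varphi_<$ and $\varphi_>$ have opposite signs, so $|\mathrm{Im}\,\nu|<\frac12$. We fix $d>0$ such that both logarithms are analytic, and this inequality persists, for $|\mathrm{Im}\,k|\le2d$. With $\Lambda'$ the pointwise derivative, we define

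$$
\begin{gathered}
S(z)=\frac1\pi\int dk\,(k_0-k)\Lambda(k),\qquad \Psi=\frac1\pi\int dk\,\Lambda'(k)\ln|k-k_0|,\\
Q=-\frac1{4\pi^2}\iint dk\,dk'\,\Lambda'(k)\Lambda'(k')\ln|k-k'| .
\end{gathered}\tag{18}
$$

Let $\kappa=k-k_0$. We introduce $\delta$ and $\delta_0$ by

$$
\delta(k)=\exp\int\frac{dk'}{2\pi i}\,\frac{\Lambda(k')}{k'-k}=\delta_0(k)\,\kappa^{i\nu(k)}\varphi_>^{\mp1/2}(k),\qquad \pm\mathrm{Im}\,k>0 .
$$

The function $\ln\delta_0$ has no jump and at most a logarithmic singularity, so it is analytic for $|\kappa|\le d$. By the maximum principle it is bounded there uniformly in $k_0$. An integration by parts gives $\delta_0^2(k_0)=e^{i\Psi}$.

**Deformation of the contour.** Let $\Gamma_j$, $j=1,\dots,4$, leave $k_0$ diagonally into the $j$-th quadrant and continue horizontally once $|\mathrm{Im}\,k|=d$. We orient all four curves from left to right. We use the first factorization in (10) for $k<k_0$ and the second for $k>k_0$. Each triangular factor is moved to the curve $\Gamma_j$ on which its exponential decays, and the result is multiplied from the right by $\delta^{-\sigma^z}$.

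The upper triangular factors cancel the non-decaying part $\pm is\,e^{-\tau}$ of $n_0$. The resulting matrix $\Phi$ therefore tends to $I$ at infinity, and it has jumps only on the $\Gamma_j$. Near $k_0$, in the variable $\zeta=\sqrt{2t}\,\kappa$, the jumps on $\Gamma_1,\dots,\Gamma_4$ are

$$
\mathsf L(q\,\mathsf e^{-1}),\quad \mathsf U\Big(\frac{p\,\mathsf e}{1+pq}\Big),\quad \mathsf L\Big(\frac{q\,\mathsf e^{-1}}{1+pq}\Big),\quad \mathsf U(p\,\mathsf e),\qquad \mathsf e=\zeta^{2i\nu}e^{-i\zeta^2/2}. \tag{19}
$$

Here

$$
p(k)=a\,\delta_0^2\,(2t)^{-i\nu}e^{itk_0^2},\qquad q(k)=b\,\delta_0^{-2}(2t)^{i\nu}e^{-itk_0^2},\qquad 1+pq=e^{-2\pi\nu}.
$$

For constant $p$ and $q$ the problem with jumps (19) is solved by parabolic cylinder functions [14]. Its solution $P(\zeta;p,q)$ has determinant 1 and is analytic in $p,q$ for $|\mathrm{Im}\,\nu|<\frac12$. The product $P\zeta^{i\nu\sigma^z}$ is bounded at $\zeta=0$. At infinity $P\sim I+\sum_jP_j\zeta^{-j}$, locally uniformly in $p,q$, where $P_j$ is off-diagonal for odd $j$ and diagonal for even $j$. The first coefficient is

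$$
(P_1)_{12}=\frac{p\,e^{i\pi/4+\pi\nu/2}\,\Gamma(1+i\nu)}{\sqrt{2\pi}},\qquad (P_1)_{21}=-\frac{q\,e^{-i\pi/4+\pi\nu/2}\,\Gamma(1-i\nu)}{\sqrt{2\pi}}. \tag{20}
$$

The product of these two entries is $\nu$. Since $P\,\mathsf e^{\sigma^z/2}$ has constant jumps,

$$
\partial_\zeta P+\frac{i\nu}\zeta P\sigma^z+\frac{i\zeta}2[\sigma^z,P]=\frac i2[\sigma^z,P_1]P .
$$

Comparing powers of $\zeta$ gives $P_2=\frac12(\nu-i\nu^2\sigma^z)$.

**The remainder.** Set $R=\Phi\,P^{-1}(\zeta;p(k),q(k))$ in the disc $|\kappa|<1/\ln t$, and $R=\Phi$ outside. Then $R$ is analytic in the disc. Let $\lambda=\vartheta(k_0)(2t)^{i\nu(k_0)}$. Because $k_0\le\ln(2+t)$, the functions $\lambda p$ and $q/\lambda$ are uniformly bounded for $|\kappa|\le2/\ln t$.

We conjugate $R$ by $\lambda^{\sigma^z/2}$. Since $|\lambda|^{\pm1}\le e^{C\ln^2t}$, the jumps outside the disc are then $I+O(e^{-ct/\ln^2t})$ in $L^1\cap L^\infty$. The jump on the circle is $P$, and it has an expansion in powers of $\ln t/\sqrt t$.

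After rescaling the circle to unit radius, the Neumann series converges for large $t$, uniformly in $k_0$ and $z$. Its odd orders are off-diagonal and its even orders are diagonal. Taking residues at $k_0$, we find the first two orders outside the disc:

$$
\frac{P_1}{\sqrt{2t}\,\kappa}\qquad\text{and}\qquad \frac1{2t}\Big(\frac{P_2'-P_1'P_1}{\kappa}+\frac{P_2}{\kappa^2}\Big). \tag{21}
$$

Here primes denote $\partial_k$, and the coefficients are evaluated at $k=k_0$. The order $j$ contributes $O(t^{-j/2}\ln^{j-l}t)$ to the coefficient of $\kappa^{-l}$.

From now on $\nu$ without an argument means $\nu(k_0)$. Inserting (21) into (11) gives

$$
b_{++}=\frac{(P_1)_{12}}{\sqrt{2t}}+O\Big(\frac{\ln^2t}{|\lambda|\,t^{3/2}}\Big),\qquad B_{--}=-\frac{(P_1)_{21}}{\sqrt{2t}}+O\Big(\frac{|\lambda|\ln^2t}{t^{3/2}}\Big), \tag{22}
$$

$$
(\partial_t+2k_0\partial_x)\ln\Delta=S+\frac{\nu^2}{2t}+O\Big(\frac{\ln^2t}{t^2}\Big). \tag{23}
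$$

At fixed $t$, and with $\psi=\Gamma'/\Gamma$, it also gives

$$
\begin{aligned}
\partial_{k_0}\Big[\ln\Delta-tS-\frac{\nu^2}2\ln2t\Big]={}&\nu'\Big[-\frac i2-\nu+\frac{i\pi\nu}2-\nu\psi(1+i\nu)\Big]+\frac{2i}Tk_0\vartheta(k_0)\nu\\
&+2i\nu\,(\ln\delta_0)'(k_0)+O\Big(\frac{\ln^3t}t\Big).
\end{aligned}\tag{24}
$$

**The constant.** We have $\partial_{k_0}\ln\delta(k)=-i\nu/\kappa$, and hence $\partial_{k_0}\ln\delta_0(k)|_{k=k_0}=i\nu'$. Together with $2\ln\delta_0(k_0)=i\Psi$ this yields

$$
\frac{d\Psi}{dk_0}=2\nu'-2i(\ln\delta_0)'(k_0).
$$

Moreover $dQ/dk_0=\nu'\Psi$, because $\Lambda'(k_0-0)-\Lambda'(k_0+0)=-2\pi\nu'$. The Barnes function $G_{\rm B}$ obeys

$$
\partial_v\ln G_{\rm B}(1+v)=\tfrac12\ln2\pi-\tfrac12-v+v\psi(1+v).
$$

Therefore the explicit terms on the right of (24) equal $dK/dk_0$, where

$$
K=\ln G_{\rm B}(1+i\nu)-\frac{i\nu}2\ln2\pi+\frac{i\pi\nu^2}4+Q-\nu\Psi-\frac{2i}T\int_{k_0}^\infty dk\,k\,\vartheta(k)\nu(k). \tag{25}
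$$

This is the constant of [9], written in a different form.

Consider $E=\ln\Delta-tS-\frac12\nu^2\ln2t-K$. On the border $k_0=\ln(2+t)$ we have $\vartheta(k_0)=O(t^{-\infty})$, so (15) shows that $E\to0$ there. Integrating (24) gives $E=o(1)$ throughout the near zone. Integrating (23) along a ray from $t$ to $\infty$ then improves this to $E=O(t^{-1}\ln^2t)$.

We combine this with (20) and (22). For $M^+$ near $z=1$, where we divide by $s$, we apply the maximum principle to the relative error.

**Proposition 2.** *Uniformly in the near zone and on compact subsets of $\Omega$,*

$$
M^\pm(z)=g^\pm A^\pm(z)\,e^{tS(z)}\Big(1+O\Big(\frac{\ln^2t}t\Big)\Big), \tag{26}
$$

*where*

$$
\begin{gathered}
g^+=\big(1-\vartheta(k_0)\big)G_0,\qquad g^-=\gamma^{-1}\vartheta(k_0)\,\overline{G_0},\\
A^\pm(z)=\Gamma(1\pm i\nu)\,(2t)^{\nu^2/2\mp i\nu}\,e^{K\pm i\Psi+\pi\nu/2}.
\end{gathered}\tag{27}
$$

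## The negative axis of the spin parameter

Every contour in (8) crosses the negative axis, where (26) is not available. This is the origin of the conditions $\beta<0$ and (4) in earlier work. We now show that the crossing never contributes. The mechanism is that of Hartogs' lemma on subharmonic functions [16].

Let $\varphi$ stand for $\varphi_<$ if $k<k_0$ and for $\varphi_>$ if $k>k_0$. For $r>0$ define

$$
\Sigma(r)=(r\partial_r)^2S(r)=\frac1\pi\int dk\,|k-k_0|\,\frac{r^{\mathrm{sign}(k_0-k)}\,\vartheta(1-\vartheta)}{\varphi^2(k;r)} .
$$

For $z=re^{i\theta}$ we have

$$
|\varphi_<(k;z)|^2=\varphi_<^2(k;r)-2r\vartheta(1-\vartheta)(1-\cos\theta),
$$

and the same holds for $\varphi_>$ with $r\to1/r$ in the last term. Using $\ln(1-v)\le-v$ we obtain

$$
\mathrm{Re}\,S(re^{i\theta})\le S(r)-(1-\cos\theta)\,\Sigma(r). \tag{28}
$$

Since $t|k-k_0|=\frac12|x-2kt|$, for $t\ge1$ and $r$ in a compact subset of $(0,\infty)$ we also have

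$$
t\Sigma\ge c_0L,\qquad |tS|+|t\,\partial_rS|\le CL, \tag{29}
$$

with a constant $c_0>0$.

**Proposition 3.** *Let $r$ vary in a compact subset of $(0,\infty)$. For large $t$ in the near zone and for all $\pi/2\le|\theta|\le\pi$,*

$$
|M^\pm(re^{i\theta})|\le e^{tS(r)-c_0L/4}. \tag{30}
$$

*Proof.* Draw a circle of small radius $\varrho$ around $re^{i\theta}$. On it $1-\cos(\arg z)\ge\frac12$. The points with $|\mathrm{Im}\,z|\le\varrho^3$ make up a fraction $O(\varrho)$ of this circle. At these points (9) and (29) give

$$
\ln|M^\pm|\le tS(r)+CL ,
$$

with $C$ independent of $\varrho$.

The other points lie in a compact subset of $\Omega$ that depends only on $\varrho$ and on the range of $r$. There (26), (28) and (29) give

$$
\ln|M^\pm|\le tS(r)+C\varrho L-\tfrac12c_0L+C_\varrho\ln t .
$$

Since $M^\pm$ is holomorphic across the negative axis, $\ln|M^\pm|$ is subharmonic. Its value at the centre is at most its mean over the circle, so

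$$
\ln|M^\pm(re^{i\theta})|\le tS(r)-\tfrac12c_0L+C'\varrho L+C_\varrho\ln t .
$$

We fix $\varrho$ with $C'\varrho\le c_0/8$ and then take $t$ large. ∎

## Asymptotics of the correlation functions

For positive $z$ the function $S$ is strictly convex in $u=\ln z$, and

$$
\pi\,\partial_uS=\int_{-\infty}^{k_0}\frac{dk\,(k_0-k)}{1+z^{-1}e^{k^2/T-\beta}}-\int_{k_0}^\infty\frac{dk\,(k-k_0)}{1+z\,e^{k^2/T-\beta}} . \tag{31}
$$

The right hand side runs from $-\infty$ to $+\infty$ as $z$ runs over $(0,\infty)$, and its derivative in $k_0$ is positive. So $S$ has a unique minimum $z_{\rm c}(k_0)$. It satisfies $dz_{\rm c}/dk_0<0$ and decreases from $z_{\rm c}(0)=1$ to $0$.

Hence, for all $T,\mu,B$, there is exactly one $k_{\rm c}>0$ at which $z_{\rm c}=z_{\rm p}$. Subscripts c and p will denote values at $z_{\rm c}$ and $z_{\rm p}$.

In the near zone $|g^\pm|\ge e^{-C\ln^2t}$. By (26), (28) and (30), the part $|\theta|\ge c/\ln t$ of a circle $|z|=r$ therefore contributes at most

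$$
|g^\pm|\,e^{tS(r)-c't/\ln^2t}
$$

to (8), which is negligible in all that follows.

The function $\mathcal A=M^\pm e^{-tS}/g^\pm$ is holomorphic, and it equals $A^\pm(1+O(t^{-1}\ln^2t))$. On a disc of radius $O(1/\ln t)$ around a positive point it is bounded by a constant times $|A^\pm|$ at the centre. By Cauchy's estimates each derivative costs one factor $\ln t$. There are four cases.

*(i) $k_0\le k_{\rm c}-1/\ln t$.* We move the contour to $|z|=z_{\rm c}$ and cross no pole. Each derivative of $F$ also costs at most a factor $\ln t$. Laplace's method therefore applies, with relative error $O(t^{-1}\ln^2t)$.

*(ii) $|k_0-k_{\rm c}|\le1/\ln t$.* We use the same circle and add the residue if $z_{\rm c}<z_{\rm p}$. The value $k_0=k_{\rm c}$ follows by continuity. Following [17], we introduce $v$ by $S-S_{\rm c}=v^2/2$ with $dv/du>0$, and we split off the pole:

$$
F\mathcal A\,\frac{du}{dv}=\frac{\mathcal A_{\rm p}}{v-v_{\rm p}}+f(v).
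$$

On a disc of radius $C/\ln t$ the function $f$ is holomorphic and $O(|A^\pm_{\rm p}|\ln t)$.

Let $w=-v_{\rm p}\sqrt{t/2}$. The first term, together with the residue, gives $\frac12\mathcal A_{\rm p}e^{tS_{\rm p}}\mathrm{erfc}\,w$. The second gives

$$
e^{tS_{\rm c}}\Big[\frac{f(0)}{\sqrt{2\pi t}}+O\big(|A^\pm_{\rm p}|\,t^{-3/2}\ln^3t\big)\Big],\qquad f(0)=\frac{F_{\rm c}\mathcal A_{\rm c}}{\sqrt{\Sigma_{\rm c}}}+\frac{\mathcal A_{\rm p}}{v_{\rm p}}.
$$

Replacing $\mathcal A$ by $A^\pm$ in $f(0)$ causes an error of the same order.

The two contributions do not cancel. If $w$ is bounded above, the first one dominates. If $w$ is large, their sum is dominated by the term containing $F_{\rm c}$, which has the same size as the first one. Since $|w|\le C\sqrt t/\ln t$, the sum is at least $c|A^\pm_{\rm p}|e^{tS_{\rm c}}t^{-1/2}\ln t$ in modulus. So the relative error is again $O(t^{-1}\ln^2t)$.

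*(iii) $k_{\rm c}+1/\ln t\le k_0\le\ln(2+t)$.* We move the contour to the radius $r=z_{\rm c}(\min(k_0,k_{\rm c}+1))$ and pick up the residue. By convexity and (29), $t(S_{\rm p}-S(r))\ge ct/\ln^2t$. The circle is therefore negligible compared with the residue.

*(iv) The far zone.* At $z=z_{\rm p}$ the zeros of $z+e^{k^2/T-\beta}$ that are closest to the real axis are $\pm k_1$ and $\pm\bar k_1$, where

$$
k_1=\sqrt{\mu-B+i\pi T},\qquad y_1=\mathrm{Im}\,k_1>0 .
$$

Let $\mathcal E=\exp\{-x\min(y_*/2,\,y_1)\}$. We move the contour to a fixed radius $r<z_{\rm p}$ with $T(-\beta-\ln r)>4y_1^2$. On this circle Proposition 1 applies with $Y=2y_1$, so that $\varepsilon\le\mathcal E$. Moreover

$$
\mathrm{Re}\,S_\infty(z)\le S_\infty(r)<S_\infty(z_{\rm p}).
$$

So the circle contributes $O(|G_0|e^{xS_\infty(r)})$ to $G^+$ and $O(\mathcal E e^{xS_\infty(r)})$ to $G^-$.

For the residue we take $Y=3y_1/4$. Then $\varepsilon^2=O(x^{-\infty}\mathcal E)$. Indeed, for $y_*\le Y$ we have $\varepsilon=\mathcal E$, and for $y_*>Y$ the exponent $Y(2-Y/y_*)$ exceeds $\min(y_*/2,y_1)$ by a positive constant.

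Collecting the four cases, we arrive at our main result.

**Theorem.** *Let $T>0$ and $\mu,B\in\mathbb R$ be arbitrary. Uniformly for $0\le k_0\le\ln(2+t)$,*

$$
G^\pm(x,t)=e^{\pm it(\mu-B)}\,g^\pm X^\pm\Big(1+O\Big(\frac{\ln^2t}t\Big)\Big), \tag{32}
$$

*where $X^\pm$ is given as follows.*

*Time-like regime, $k_0\le k_{\rm c}-1/\ln t$:*

$$
X^\pm=\frac{F_{\rm c}A^\pm_{\rm c}}{\sqrt{2\pi t\Sigma_{\rm c}}}\,e^{tS_{\rm c}} . \tag{33}
$$

*Transition, $|k_0-k_{\rm c}|\le1/\ln t$, with $w=\mathrm{sign}(k_{\rm c}-k_0)\sqrt{t(S_{\rm p}-S_{\rm c})}$:*

$$
X^\pm=\frac12A^\pm_{\rm p}e^{tS_{\rm p}}\,\mathrm{erfc}\,w+\Big[\frac{F_{\rm c}A^\pm_{\rm c}}{\sqrt{2\pi t\Sigma_{\rm c}}}-\frac{A^\pm_{\rm p}}{2\sqrt\pi\,w}\Big]e^{tS_{\rm c}} . \tag{34}
$$

*Space-like regime, $k_0\ge k_{\rm c}+1/\ln t$:*

$$
X^\pm=A^\pm_{\rm p}e^{tS_{\rm p}} . \tag{35}
$$

*Uniformly for $k_0\ge\ln(2+t)$, with (12) and (17) taken at $z=z_{\rm p}$,*

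$$
G^+(x,t)=e^{it(\mu-B)}\,G_0\,\alpha_+(k_0)\alpha_-(k_0)\,e^{xS_\infty+Q_\infty}\big(1+O(1/x)\big), \tag{36}
$$

$$
G^-(x,t)=\gamma^{-1}e^{-it(\mu-B)}e^{xS_\infty+Q_\infty}\Big[\mathcal I\,\big(1+O(x^{-\infty})\big)+O(x^{-\infty}\mathcal E)\Big]. \tag{37}
$$

For $G^+$ on fixed rays satisfying (4), formulae of the form (33)-(35) are those of [10].

The extension is substantial in the degenerate gas. Let $\mu>|B|$, and put $z=z_{\rm p}$ and $k_0^2=2T\beta$ in (31). As $T\to0$ the second integral vanishes while the first stays positive. So $k_{\rm c}^2<2T\beta$ at low temperature. The whole time-like regime and the transition then lie outside (4).

It remains to evaluate the single integral $\mathcal I$. Its Gaussian factor has the saddle point $k_*=x/(2t+2i/T)$, with $\mathrm{Im}\,k_*=-y_*$, where that factor has modulus $e^{-xy_*/2}$. Each horizontal strip contains finitely many poles, and a pole at $k$ contributes $e^{-x|\mathrm{Im}\,k|+O(t)}$, with $t=o(x)$. Fix $\eta>0$.

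If $y_*\le2y_1-\eta$, then $t\to\infty$ and the saddle point dominates:

$$
\mathcal I=\frac{e^\beta\,\alpha^{-2}(k_*)}{2\sqrt{\pi(T^{-1}-it)}}\,\exp\Big\{-\frac{x^2}{4(T^{-1}-it)}\Big\}\big(1+O(1/t)\big). \tag{38}
$$

If $y_*\ge2y_1+\eta$, we shift the contour to a line slightly below $\mathrm{Im}\,k=-2y_1$ and find

$$
\mathcal I=\frac{i\gamma T}2\sum_{k=-k_1,\,\bar k_1}\frac{e^{\tau(k)}}{k\,\alpha^2(k)}+O\big(e^{-(y_1+c)x}\big). \tag{39}
$$

Thus $G^-$ has a second crossover, at $x\simeq4y_1(1+T^2t^2)/T$. Only beyond it does $G^-$ decay at the equal-time rate $y_1-S_\infty$ (compare [12]). No ray of fixed $k_0$ reaches this region.

## Asymptotics near the time axis

Let $\vartheta_0=\vartheta(0)$. At $z=1$ we have $S=0$ and $\partial_uS=2Dk_0$, and for $k_0=0$ we have $\Sigma(1)=T\vartheta_0/\pi$. The function $S$ is invariant under $(z,k_0)\to(z^{-1},-k_0)$. It follows that

$$
\ln z_{\rm c}=O(k_0),\qquad S_{\rm c}=-\frac{2\pi D^2k_0^2}{T\vartheta_0}+O(k_0^4),
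$$

and that $\Sigma_{\rm c}$ and $F_{\rm c}$ are even in $k_0$.

At $z=z_{\rm c}$ both $\nu$ and $Q$ are $O(k_0^2)$. So is $\Psi$, because $\Lambda=u\vartheta+O(u^2)$ and $\vartheta'$ is odd. Hence $A^\pm_{\rm c}=1+O(k_0^2\ln t)$. For $|x|\le\sqrt t\ln t$, equations (32) and (33) become

$$
\left.\begin{matrix}G^+(x,t)\\[2pt] \overline{G^-(x,t)}\end{matrix}\right\}=\frac{C_0^\pm}t\exp\Big\{it(\mu-B)-\frac{x^2}{4\mathcal Dt}\Big\}\Big(1+O\Big(\frac{\ln^4t}t\Big)\Big), \tag{40}
$$

where

$$
\frac1{\mathcal D}=\frac{2\pi D^2}{T\vartheta_0}-i,\qquad C_0^+=\frac{\gamma+1}{\gamma-1}\,\frac{e^{-i\pi/4}(1-\vartheta_0)}{\sqrt{8\pi T\vartheta_0}},\qquad C_0^-=\frac{\vartheta_0}{\gamma(1-\vartheta_0)}\,C_0^+ . \tag{41}
$$

For $x=0$ and $\beta<0$ this reproduces the $1/t$ law of [5]. We see that this law holds at every density, and that it is the peak value of a diffusive profile.

The theorem also controls all other values of $x$. Convexity and (29) give $S_{\rm c}\le-ck_0^2$ for bounded $k_0$, and $tS_{\rm p}\le-cL$ for $k_0\ge k_{\rm c}$. In addition $S_\infty(z_{\rm p})<0$. Hence

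$$
|G^\pm|\le t^C\exp\{-c\min(x^2/t,|x|)\}
$$

for large $t$. For bounded $t$, equations (9), (36) and (37) give $|G^\pm|\le Ct^{-1/2}e^{-c|x|}$.

We may therefore Fourier transform the retarded function, which equals $G^R=-i(G^++\overline{G^-})$ for $t>0$. With $C_0=C_0^++C_0^-$ and $\omega'=\omega+\mu-B$, we find, uniformly in $k$,

$$
\int dx\,e^{-ikx}G^R(x,t)=-iC_0\sqrt{\frac{4\pi\mathcal D}t}\;e^{it(\mu-B)-\mathcal Dk^2t}+O\Big(\frac{\ln^4t}{t^{3/2}}\Big).
$$

The remainder is integrable over $0<t<\infty$. The same is true of the remainder of (40) at $x=0$ over $t\ge1$. We integrate against $e^{i\omega t}$, and use that $\int_1^\infty dt\,e^{i\omega't}/t$ equals $-\ln|\omega'|+\frac{i\pi}2\mathrm{sign}\,\omega'$ up to a continuous function.

**Corollary.** *For all $T>0$, $\mu$ and $B$,*

$$
G^R(k,\omega)=-\frac{2\pi i\,C_0\sqrt{\mathcal D}}{\sqrt{\mathcal Dk^2-i\omega'}}+\text{a bounded continuous function of }(k,\omega). \tag{42}
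$$

*The local density of states $N(\omega)=-\frac1\pi\mathrm{Im}\int_0^\infty dt\,e^{i\omega t}G^R(0,t)$ satisfies*

$$
N(\omega)=\frac{|C_0|}{\pi\sqrt2}\Big(\ln\frac1{|\omega'|}+\frac\pi2\,\mathrm{sign}\,\omega'\Big)+\text{a continuous function of }\omega . \tag{43}
$$

For free fermions $G^R$ has a pole along the whole parabola $\omega'=k^2$, and $N$ has a one-sided inverse square root singularity at $\omega'=0$. In the impenetrable gas at positive temperature, $G^R$ is continuous except at the single point $k=\omega'=0$. The singularity of $N$ is reduced to a logarithm and a step.
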